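\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ed}{{\mathrm d}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\bY}{{\mathbf Y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\imm}{imm}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{\bf Elliptic Operators as Sums of Few Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many Brownian motions are needed to generate a given elliptic diffusion on a closed $n$-manifold $M$ by a Stratonovich Stochastic Differential Equation (SDE) with no drift term. This is the number of squares of smooth vector fields needed to write the generator. We show that, for $n\ge3$ and $m\ge n+2$, $m$ squares suffice if and only if $M$ immerses in $\R^m$. We show the same for $m=n+1$ when $n\ge10$. We deduce these results from an approximation theorem: the drift of an elliptic SDE can be absorbed exactly into a uniformly small change of its diffusion coefficients. In particular, for $n\ge4$, Brownian motion on any closed Riemannian $n$-manifold can be driven by $2n-\alpha(n)$ noises, where $\alpha(n)$ is the number of ones in the binary expansion of $n$. This bound is optimal. Earlier constructions give bounds which are at least quadratic in $n$.
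\end{abstract}

\medskip

AMS classification codes: 58J65, 60H10, 57R42, 58C15, 53C23

\section{Introduction}

The simplest way to specify a diffusion on a manifold is by a Stratonovich SDE with no drift term,
\begin{equation}\label{sde}
\ed x_t=\sum_{i=1}^m X_i(x_t)\circ \ed W^i_t .
\end{equation}
Its generator is $\frac12\sum_iX_i^2$. Brownian motion on $\R^n$ has this form with $m=n$, but the Laplacian of a Riemannian manifold is not a sum of squares in any canonical way. We will ask how large $m$ has to be.

Such representations have been constructed before. The classical approach is to embed the manifold isometrically in $\R^m$ and to project the coordinate vector fields onto it (see \cite{hsu,inauen}). Nash's theorem, as improved by Gromov and G\"unther, gives $m=n^2/2+O(n)$ \cite{nash56,gromov,gunther}. This approach cannot do much better, since a generic metric has no smooth isometric immersion with $m<n(n+1)/2$ \cite{gromovrokhlin}. A second approach, due to Elworthy, Le Jan and Li, applies to every elliptic generator in dimension $n\ge2$ (see \cite[\S2H]{ell} and \cite{ellbook}). It uses the universal connections of \cite{narasimhan}, for which the known bounds are again at least quadratic.

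A third line of work concerns the extreme case $m=n$. Paus \cite{paus} showed that the Laplacian of an analytic metric is locally a sum of $n$ squares when $n\ge3$, and that for $n=2$ this forces flatness. The global question for $n=3$, which asks for a divergence free orthonormal framing, was raised by Bryant \cite[Remark 3]{bryant}; see also \cite{lin}. Explicit constructions with few noises generally include a correcting drift \cite{nguyen,lee}. We know of no earlier global bound for \eqref{sde} which is linear in $n$.

There is one obvious constraint. The $X_i$ must span every tangent space, and for $m>n$ this implies that the manifold immerses in $\R^m$. We will prove that this is the only constraint, for every elliptic generator on a closed manifold, provided that
\begin{equation}\label{range}
n\ge3\ \text{ and }\ m\ge n+2,\qquad\text{or}\qquad n\ge10\ \text{ and }\ m=n+1 .
\end{equation}

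In Section \ref{sec:frames} we describe equations of the form \eqref{sde} as fields of linear isometries and state our results. We will see that the optimal bound valid for all closed $n$-manifolds is $2n-\alpha(n)$ when $n\ge4$.

In Section \ref{sec:vary} we compute how the generator responds to a variation of the coefficients.

In Section \ref{sec:morse} we choose a Morse function. We solve the problem near its critical points, and we correct the component of the drift along its gradient.

In Section \ref{sec:loops} we correct the remaining components by making the coefficients run rapidly around small loops. This solves the problem in the limit of infinite frequency. In Section \ref{sec:exact} we deform this limit to an exact solution of finite frequency. The local construction is given in Appendix \ref{app:local}, and the changes needed when $m=n+1$ in Appendix \ref{app:one}.

Our proof draws on several established ideas. The use of rapid oscillations goes back to Nash \cite{nash54} and to Gromov's convex integration. We invert an underdetermined linear operator by differentiating its adjoint, following Gromov \cite[\S2.3.8]{gromov}. The idea that linearizing along a well chosen loop restores surjectivity is that of Coron's return method \cite{coron}.

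\section{Driftless SDEs as fields of isometries}\label{sec:frames}

\subsection{Frames and their drift}

Throughout, $M$ is a closed connected $n$-manifold and all data are smooth. By an {\em elliptic diffusion operator} we mean a second order operator $L$ with positive definite symbol and $L1=0$. Its symbol defines a Riemannian metric, with Levi-Civita connection $\nabla$, and then
\[
L=\Delta+b
\]
for a unique vector field $b$. We use the metric to identify vectors and covectors, and $e_a$ denotes a local orthonormal basis.

\begin{definition}{\bf (Frames).}
A {\em frame} is a map $Y:TM\to\R^m$ which is a linear isometry on each tangent space. Its {\em normal bundle} $\NN$ is the orthogonal complement of its image, and has rank $k=m-n$.
\end{definition}

Vector fields $X_1,\ldots,X_m$ define a map $Y$ by $(Yw)^i=\ip{X_i}{w}$. The operator $\sum X_i^2$ has the same symbol as $L$ exactly when $Y$ is a frame. In this case we split the derivative of $Y$ as
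\[
(\nabla_uY)w=YK_uw+\II(u,w),
\]
where $K_u$ is skew and $\II(u,w)\in\NN$. The tensor $\II$ need not be symmetric. We write $H=\sum_a\II(e_a,e_a)$ and $\dv Y=\sum_a(\nabla_{e_a}Y)e_a$.

We have $\sum X_i^2=\Delta+S(Y)$ with $S(Y)=\sum_i\nabla_{X_i}X_i$. Expanding $X_i$ in the basis $e_a$ and using the skewness of $K$ gives
\begin{equation}\label{drift}
\ip{S(Y)}{w}=\sum_a\ip{(\nabla_{e_a}Y)w}{Ye_a},\qquad S(Y)=-Y^*\dv Y .
\end{equation}
Our problem is therefore to find a frame with $S(Y)=b$.

\begin{example}\label{ex:wobble}
Let $R(\theta)$ be the rotation of $\R^3$ through $\theta$ about the third axis, and let $Q$ be the rotation through $\delta$ about the first. On $\R^2$, let $Y$ consist of the first two columns of
\[
F(x_1,x_2)=R(\lambda x_1)\,Q\,R(-\lambda x_1).
\]
The $(1,2)$ entry of $F^{-1}\partial_1F$ is $\lambda(1-\cos\delta)$, so \eqref{drift} gives
\[
X_1^2+X_2^2+X_3^2=\Delta+\lambda(1-\cos\delta)\,\partial_2 .
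\]
These three fields are within $\delta$ of $\partial_1$, $\partial_2$ and $0$. By choosing $\lambda$ we may give the drift any size we like.
\end{example}

\subsection{Absorbing the drift}

Example \ref{ex:wobble} suggests that a small but rapid oscillation of the diffusion coefficients can replace a drift. Our first theorem says that this can be done globally and exactly, with no additional noise.

\begin{theorem}\label{th:approx}{\bf Absorption of the drift.}
Assume \eqref{range}. Let $X_0,\ldots,X_m$ be vector fields on $M$ such that $X_1,\ldots,X_m$ span every tangent space. For each $\eta>0$ there are smooth vector fields $\tilde X_1,\ldots,\tilde X_m$ with
\[
\sum_{i=1}^m\tilde X_i^2=X_0+\sum_{i=1}^mX_i^2,\qquad \max_{1\le i\le m}\,\sup_M|\tilde X_i-X_i|<\eta .
\]
\end{theorem}

In other words, every frame is a uniform limit of smooth frames satisfying $S(Y)=b$. The proof begins in Section \ref{sec:vary}.

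\begin{corollary}
In the setting of Theorem \ref{th:approx}, let $x_t$ and $\tilde x_t$ solve
\[
\ed x_t=\tfrac12X_0\,\ed t+\sum_i X_i\circ\ed W^i_t,\qquad \ed\tilde x_t=\sum_i\tilde X_i\circ\ed W^i_t
\]
with the same noise and starting point. The two processes have the same law, and ${\mathbb E}\sup_{t\le T}d(x_t,\tilde x_t)^2\le C_T\eta^2$, with $C_T$ independent of $\eta$.
\end{corollary}
\begin{proof}
The generators agree, and hence so do the laws. Take an embedding $\iota$ of $M$ in a Euclidean space. The It\^o equations for $\iota(x_t)$ and $\iota(\tilde x_t)$ have the same drift $\frac12L\iota$, where $L=X_0+\sum X_i^2$. Moreover $|\tilde X_i\iota(\tilde x)-X_i\iota(x)|\le C\eta+C|\iota(\tilde x)-\iota(x)|$. The estimate follows from the inequalities of Doob and Gronwall.
\end{proof}

\subsection{Counting the Brownian motions}

Let $N(L)$ be the least $m$ for which $L$ is a sum of $m$ squares of smooth vector fields. Let $\imm(M)\ge n+1$ be the least dimension of a Euclidean space in which $M$ immerses.

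\begin{theorem}\label{th:count}{\bf The number of squares.}
Let $L$ be an elliptic diffusion operator on $M$. In the range \eqref{range}, $L$ is a sum of $m$ squares if and only if $M$ immerses in $\R^m$. Consequently:
\begin{enumerate}
\item If $n\ge3$, then $N(L)=\imm(M)$ when $\imm(M)\ge n+2$, and $N(L)\le n+2$ otherwise.
\item If $n\ge10$, then $N(L)=\imm(M)$ when $M$ is not parallelizable, and $N(L)\in\{n,n+1\}$ otherwise.
\item If $n\ge4$, then $N(L)\le2n-\alpha(n)$. In each such dimension there is a manifold on which equality holds for every $L$.
\end{enumerate}
\end{theorem}
\begin{proof}
The polar decomposition of the derivative of an immersion gives a frame, to which we apply Theorem \ref{th:approx}. Conversely, Hirsch's theorem \cite{hirsch} states that for $m>n$ a fibrewise injective linear map $TM\to\R^m$ is homotopic to the derivative of an immersion. If $m=n$, the existence of a frame means that $M$ is parallelizable, and then $\imm(M)=n+1$. This proves the first assertion and items 1 and 2.

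Cohen's theorem \cite{cohen} states that $\imm(M)\le2n-\alpha(n)$ for $n\ge2$. This number is at least $n+2$ when $n\ge4$. For equality, write $n$ as a sum of distinct powers $2^j$ and take the product of the spaces $\R{\mathbb P}^{2^j}$. Its normal Stiefel--Whitney class of degree $n-\alpha(n)$ is non-zero \cite[\S4]{milnor}. So the normal bundle of any frame has rank at least $n-\alpha(n)$.
\end{proof}

For example, Brownian motion for any metric on $S^{16}$ needs exactly $17$ noises, and for any metric on $\R{\mathbb P}^{16}$ it needs exactly $31$. An isometric immersion of a generic metric would use at least $136$.

\section{Variations of a frame}\label{sec:vary}

A variation of a frame has the form $\delta Y=Y\beta+\psi$, where $\beta$ is skew and $\psi$ takes values in $\NN$. For tangent vectors $u,w$ and $\nu\in\R^m$ we write
\[
(\nu\otimes u)z=\ip uz\nu,\qquad (u\wedge w)z=\ip uzw-\ip wzu .
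\]
Differentiating \eqref{drift} gives
\begin{equation}\label{skew}
DS(Y)(Y\beta)=-\sum_a(\nabla_{e_a}\beta)e_a+\text{terms of order zero in }\beta .
\end{equation}

To describe the adjoint of $DS(Y)$, let $v$ be a vector field. Put $U=Yv$ and $\omega(u)=\partial_uU-\ip SuU$, where $S=S(Y)$. For $\nu\in\NN$ define
\[
\ip{A_\nu v}{u}=\ip{\II(u,v)-\ip uvH}{\nu},\qquad
T(u,w)v=\ip{\omega(u)}{Yw}-\ip{\omega(w)}{Yu}.
\]

\begin{lemma}\label{lem:adjoint}
The formal adjoint $DS(Y)^*v$ pairs with the variation $\nu\otimes u$ to give $\ip{A_\nu v}{u}$, and with $Y(u\wedge w)$ to give $T(u,w)v$. In particular
\begin{equation}\label{normal}
DS(Y)(\nu\otimes u)=A_\nu^*u .
\end{equation}
\end{lemma}
\begin{proof}
We have $\ip{DS(Y)\delta Y}{v}=-\ip{\dv\delta Y}{U}-\ip{\dv Y}{\delta Yv}$. After integrating by parts, this becomes
\[
\sum_a\big\langle\delta Ye_a,\ \partial_{e_a}U-\ip{v}{e_a}\dv Y\big\rangle .
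\]
Now substitute $\dv Y=-YS+H$, and note that the normal part of $\partial_uU$ is $\II(u,v)$.
\end{proof}

For vector fields $V,V'$ the product rule gives
\begin{equation}\label{cartan}
T(V,V')v=V\ip v{V'}-V'\ip vV-\ip v{\{V,V'\}},
\end{equation}
where
\[
\{V,V'\}=Y^*\big(\partial_V(YV')-\partial_{V'}(YV)\big)+\ip SVV'-\ip S{V'}V .
\]
Like the Lie bracket, this satisfies $\{V,fV'\}=(Vf)V'+f\{V,V'\}$.

The divergence of the drift depends only on the $1$-jet of the frame:
\begin{equation}\label{gauss}
2\dv S(Y)=\mathrm{scal}+\sum_{a,c}\ip{(\nabla_{e_a}Y)e_c}{(\nabla_{e_c}Y)e_a}-|\dv Y|^2 .
\end{equation}
To see this, take the divergence of each of the two formulae in \eqref{drift} and add. The second derivatives of $Y$ form a commutator, which gives the scalar curvature.

Finally we record the form of the Nash--Moser theorem that we will use.

\begin{proposition}\label{prop:nm}
Consider the smooth sections of two vector bundles over a compact manifold with boundary, or else only those sections which vanish to infinite order on the boundary. Let $P_\epsilon$ be a non-linear differential operator between these spaces, defined near $0$ and smooth in $\epsilon$, with $P_0(0)=0$. Suppose that for $(\epsilon,z)$ near $0$, $DP_\epsilon(z)$ has a right inverse which is a linear differential operator whose coefficients are smooth functions of $\epsilon$ and a finite jet of $z$. Then $P_\epsilon(z)=f$ has a solution for all $(\epsilon,f)$ near $0$, and we may take $z\to0$ in $C^\infty$ as $(\epsilon,f)\to0$.
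\end{proposition}
\begin{proof}
These spaces are tame and differential operators are smooth tame maps \cite[\S\S II.1.3, II.2.2]{hamilton}. A smooth tame map whose derivative has a smooth tame family of right inverses is locally surjective \cite[Theorem III.1.1.3]{hamilton}. Apply this to $(\epsilon,z)\mapsto(\epsilon,P_\epsilon(z))$ on arbitrarily small neighbourhoods of $0$.
\end{proof}

We will apply this to sections of fibre bundles, using the fibrewise exponential map as a chart.

\section{Frames and Morse functions}\label{sec:morse}

Until Appendix \ref{app:one} we assume that $n\ge3$ and $k\ge2$.

\subsection{The drift along the gradient}

Fix a Morse function $\phi$ and let $M^\circ$ be the complement of its critical points. On $M^\circ$ put $\xi=\nabla\phi/|\ed\phi|$. We call $\HH=\xi^\perp$ the {\em horizontal} bundle, and write $\pi$ for the projection onto it. Given a frame, put
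\[
q=Y\xi,\qquad Y'=Y|_\HH,\qquad J=\ed q|_\HH\in\mathrm{Hom}(\HH,q^\perp).
\]
By \eqref{drift}, the error in the drift along $\xi$ is
\begin{equation}\label{error}
\EE:=\ip{S(Y)-b}{\xi}=\ip J{Y'}-\dv\xi-\ip b\xi .
\end{equation}
Notice that once $q$ is chosen, the equation $\EE=0$ involves no derivatives of $Y'$.

The map $Y'$ lies in the Stiefel manifold of isometries $\HH\to q^\perp$, which we give the metric induced from $\mathrm{Hom}(\HH,q^\perp)$. The gradient of $\EE$ on this manifold is the tangential part of $J$,
\[
J^\top=Y'\,\mathrm{skew}(Y'^*J)+J^\NN,\qquad J^\NN=\II(\cdot,\xi)|_\HH .
\]

\begin{definition}{\bf (Prepared frames).}
A frame on $M$ is {\em prepared} if $S(Y)=b$ near the critical points, and if $\EE=0$ and $J^\top\ne0$ throughout $M^\circ$.
\end{definition}

Our oscillations will have to die out near the critical points. Where they do so we will need the following condition on a frame at a point $x\in M^\circ$.
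\begin{itemize}
\item[(B)] There are normal fields $\nu_1,\nu_2$ near $x$ such that $\pi A_{\nu_1}$ maps onto $\HH$. Its kernel is spanned by a non-zero field $v_0$, and $\zeta=\pi A_{\nu_2}v_0$ satisfies one of the following at $x$: either $\zeta\ne0$, or else $\pi v_0\ne0$ and $\nabla_u\zeta\ne0$ for all non-zero $u\in\HH$.
\end{itemize}

\begin{lemma}\label{lem:model}
Near each critical point $x_0$ there is a solution of $S(Y)=b$ which satisfies $J^\NN\ne0$ and (B) at all points $x\ne x_0$. Its value at $x_0$ can be taken arbitrarily close to any given isometry $T_{x_0}M\to\R^m$.
\end{lemma}

The proof is in Appendix \ref{app:local}.

\begin{lemma}\label{lem:prepare}
Every frame is a uniform limit of prepared frames which agree near the critical points with solutions given by Lemma \ref{lem:model}.
\end{lemma}
\begin{proof}
First insert the local solutions, interpolating with the given frame over small annuli. This is a uniformly small change.

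For a large constant $C$, consider the open condition on $1$-jets
\begin{equation}\label{relation}
|J^\top|^2>C\,|\EE|\,|J| .
\end{equation}
A frame satisfying \eqref{relation} can be corrected pointwise. Keep $q$ fixed and move $Y'$ along the unit speed geodesic with direction $J^\top$. Along it $\EE'(0)=|J^\top|$ and $|\EE''|\le c_0|J|$, where $c_0$ depends only on $m$ and $n$. So $\EE'\ge|J^\top|/2$ for $|s|\le|J^\top|/(2c_0|J|)$. If $C\ge4c_0$, then $\EE$ has a unique zero in this interval, and it satisfies
\[
|s|\le\frac{2|\EE(0)|}{|J^\top|}<\frac2C .
\]
The zero depends smoothly on $x$, and $J^\top\ne0$ there because $\EE'>0$. Where $\EE$ already vanishes nothing changes.

It remains to achieve \eqref{relation}. Recall that a {\em principal subspace} consists of the $1$-jets with a given value and given derivatives along a hyperplane. An open condition is {\em ample} if each component of its intersection with a principal subspace has the whole subspace as its convex hull. By Gromov's convex integration theorem \cite[\S2.4]{gromov}, \cite[Theorem 18.4.1]{em}, if a section can be given a formal derivative satisfying an open ample condition, then it is a uniform limit of sections satisfying the condition. The section need not be changed near a closed set around which the formal derivative is the true one.

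We apply this outside small balls about the critical points. Near their boundaries $\EE=0$ and $J^\top\ne0$. The quantities $\EE$ and $J^\top$ are independent affine functions of the derivative, and $J^\top$ lies in a bundle of rank $\binom{n-1}2+(n-1)k>n$. So we can extend the derivative formally with $\EE=0$ and $J^\top\ne0$.

Let us check ampleness. If the hyperplane is $\HH$, then $J$ is constant on the principal subspace and there is nothing to prove. Otherwise $J$ varies by $w\otimes u$, where $u\in\HH$ is a fixed unit vector and $w\in q^\perp$ is arbitrary. Write $w=w_0Yu+w'$ with $w'\perp Yu$. Then $\EE$ changes by $w_0$. The change in $J^\top$ depends only on $w'$ and has norm at least $|w'|/\sqrt2$. Hence \eqref{relation} holds on the set $\{|w'|\ge R(1+|w_0|)\}$ when $R$ is large. This set is connected and its convex hull is everything.

Now take any point of the principal subspace which satisfies \eqref{relation}. Since $w'$ ranges over a space of dimension $m-2\ge3$, we can choose a unit $w'$ such that $w'\otimes u$ is orthogonal to both $J$ and $J^\top$. Along the line $J_s=J+s\,w'\otimes u$ the error $\EE$ is constant, and
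\[
\frac{|J_s^\top|^2}{|J_s|}\ge\frac{|J^\top|^2+s^2/2}{\sqrt{|J|^2+s^2}}\ge\frac{|J^\top|^2}{|J|},
\]
because $|J^\top|\le|J|$. So the line satisfies \eqref{relation} and joins our point to the set above. The condition is therefore ample.
\end{proof}

\subsection{General position}

Let $Y$ be prepared, and let $z$ be coordinates centred at $x\in M^\circ$. We say that $\delta Y$ is a {\em test variation of order $r\ge1$ at $x$} if both $\delta Y$ and $\ip{DS(Y)\delta Y}{\xi}$ are $O(|z|^r)$.

\begin{lemma}\label{lem:generic}
Each test variation has the same $r$-jet at $x$ as a variation $\widehat{\delta Y}$, supported as near to $x$ as we like, with the following property. Any finitely many variations $\widehat{\delta Y}$ are the partial derivatives at $s=0$ of a smooth family $Y_s$ of prepared frames, equal to $Y$ at $s=0$ and outside small neighbourhoods of the chosen points.
\end{lemma}
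\begin{proof}
Let $u$ be a unit horizontal field. By \eqref{skew}, adding $\chi\,Y(\xi\wedge u)$ to $\delta Y$ changes $\ip{DS(Y)\delta Y}{\xi}$ by $u\chi+O(|\chi|)$. So with a suitable $\chi=O(|z|^{r+1})$ we can make this quantity $O(|z|^{r+1})$. Then cut the variation off near $x$.

Given finitely many such variations, exponentiate their linear combinations and apply the pointwise correction from Lemma \ref{lem:prepare}. The result is a family of prepared frames whose partial derivatives are
\[
\widehat{\delta Y}=\delta Y-\ip{DS(Y)\delta Y}{\xi}\,\frac{J^\top\pi}{|J^\top|^2}. \qedhere
\]
\end{proof}

We use this in the standard way. Suppose that $\Phi$ is a vector valued function of the $r$-jet of the frame, defined on a compact subset of a $d$-manifold lying over $M^\circ$. Suppose that at each point the test variations of order $r$ change $\Phi$ in more than $d$ independent directions. By compactness there is a family $Y_s$ for which $\partial_s\Phi$ has rank greater than $d$ everywhere when $s$ is small. The zero set of $\Phi$ then lies locally in a manifold of smaller dimension than the space of parameters $s$. So for almost every small $s$, $\Phi$ has no zeros.

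For $\nu\in\NN$ and $\chi(x)=0$, equation \eqref{normal} shows that $\chi\,\nu\otimes\xi$ is a test variation of order one. It changes $J^\NN$ at $x$ by $\nu\otimes\pi\nabla\chi$. This gives $(n-1)k>n$ independent directions. We may therefore assume that our prepared frame satisfies
\begin{equation}\label{JN}
J^\NN\ne0\quad\text{on }M^\circ .
\end{equation}
Near the critical points this already holds, and we leave the frame unchanged there.

\section{Fast loops and the limiting equation}\label{sec:loops}

\subsection{An equation which is smooth in the wavelength}

Fix a prepared frame $Y$ as above. Let $M_0$ be the complement of small open balls about the critical points, so that $S(Y)=b$ on a neighbourhood of the closed balls and (B) holds on $\partial M_0$.

We introduce an angle $\theta\in S^1$ and two unknowns on $M_0\times S^1$. The first is a family of isometries $Z(x,\theta):T_xM\to\R^m$ with $Z\xi=q(x)$. The second is a vector $y(x,\theta)\in q(x)^\perp$. Put
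\[
\bY=\exp\big(\epsilon(yq^*-qy^*)\big)Z .
\]
By the chain rule, the drift of the frame $x\mapsto\bY(x,\phi(x)/\epsilon)$ is the value at $\theta=\phi(x)/\epsilon$ of
\begin{equation}\label{lifted}
{\mathcal S}_\epsilon(Z,y)=-\bY^*\Big(\dv\bY+\frac{|\ed\phi|}{\epsilon}\,\partial_\theta(\bY\xi)\Big).
\end{equation}
Now $\bY\xi=\exp_q(\epsilon y)$, where $\exp_q$ is the exponential map of the unit sphere. So ${\mathcal S}_\epsilon$ extends smoothly to $\epsilon=0$, with
\[
{\mathcal S}_0(Z,y)=S(Z)-|\ed\phi|\,Z^*\partial_\theta y .
\]
Here $S(Z)$ is computed with $\theta$ held fixed.

\subsection{Solving the limiting equation}

We write a bar for the average over $\theta$. We write $\Pi(x,\theta)$ for the orthogonal projection of $q^\perp$ onto the normal space of $Z(x,\theta)$.

\begin{proposition}\label{prop:loop}
There is a smooth solution $(Z_0,y_0)$ of ${\mathcal S}_0=b$ on $M_0\times S^1$, with $Z_0$ arbitrarily close to $Y$ in $C^\infty$, such that:
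\begin{enumerate}
\item $(Z_0,y_0)$ agrees with $(Y,0)$ to infinite order on the boundary;
\item at each interior point, the images of $\partial_\theta^j\Pi$, $j\ge0$, span $q^\perp$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Sigma_x$ be the set of isometries $Z$ with $Z\xi=q$ and $\ip J{Z|_\HH}=\ip J{Y'}$. Since $J^\top\ne0$, this is a real analytic manifold near $Y(x)$. Its tangent space ${\mathcal K}_x$ is the orthogonal complement of $J^\top$ in the tangent space of the Stiefel manifold. We claim that
\begin{equation}\label{star}
\text{for each non-zero $w\in\HH$, some $\Psi\in{\mathcal K}_x$ has $\Psi w\not\perp\NN$.}
\end{equation}
Otherwise $\nu\otimes w$ would be a multiple of $J^\top$ for every $\nu\in\NN$, which is impossible when $k\ge2$.

Choose sections $\Psi_1,\ldots,\Psi_l$ spanning ${\mathcal K}$ over $M_0$, and put $\Psi=\sum_j\Psi_j\cos j\theta$. Let $\rho$ be a small constant multiple of a function which is positive in the interior of $M_0$ and vanishes to infinite order on $\partial M_0$. Let $Z_0(x,\theta)$ be the point of $\Sigma_x$ near $Y(x)$ whose orthogonal projection to $Y(x)+{\mathcal K}_x$ is $Y+\rho\Psi$. This is smooth, and it is analytic in $\theta$. By \eqref{error}, $S(Z_0)-b$ is horizontal.

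For $w\in\HH$ we have $\Pi Yw=\Pi(Y-Z_0)w=-\rho(\Psi w)^\NN+O(\rho^2)$. Let $D_\rho$ act on $q^\perp=Y\HH\oplus\NN$ as $\rho^{-1}$ on the first summand and as $1$ on the second. Then $\hat\Pi=\Pi D_\rho$ is a smooth function of $(x,\theta,\rho)$, and at $\rho=0$ it sends $Yw+\nu$ to $\nu-(\Psi w)^\NN$. By \eqref{star} and the independence of the functions $1,\cos j\theta$, the operator
\[
G=\overline{\hat\Pi^*\hat\Pi}=D_\rho\,\overline\Pi\,D_\rho
\]
is positive definite at $\rho=0$, and hence for small $\rho$. So $\overline\Pi$ is invertible in the interior of $M_0$. This proves item 2. Indeed, a vector orthogonal to all the images of $\partial^j_\theta\Pi$ at one angle is killed by $\Pi$ at every angle, by analyticity, and so it is killed by $\overline\Pi$.

In the interior, define
\[
r=\overline{Z_0(S(Z_0)-b)}\in q^\perp,\qquad h=-\Pi\,\overline\Pi^{\,-1}r=-\hat\Pi\,G^{-1}D_\rho r .
\]
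The function $Z_0(S(Z_0)-b)+h$ has mean zero. So there is a unique $y_0\in q^\perp$ of mean zero with
\[
|\ed\phi|\,\partial_\theta y_0=Z_0(S(Z_0)-b)+h .
\]
Since $Z_0^*h=0$, we obtain ${\mathcal S}_0(Z_0,y_0)=b$.

It remains to examine $h$ near $\partial M_0$, where $S(Y)=b$. There $r$ is a smooth function of $(x,\rho,\ed\rho)$. When $\rho=0$ we have $Z_0=Y$ and $\nabla Z_0=\nabla Y+\ed\rho\otimes\Psi$, so $r=0$ because $\overline\Psi=0$. Similarly $\partial_\rho r(x,0,0)=0$, since it is the mean of an expression linear in $\Psi$ and $\nabla\Psi$. Hence $r=\rho\,\tilde r(x,\rho,\ed\rho)$ with $\tilde r$ smooth and $\tilde r(x,0,0)=0$. Thus
\[
h=-\hat\Pi\,G^{-1}(\rho D_\rho)\,\tilde r
\]
is smooth up to the boundary and vanishes there to infinite order. The same follows for $y_0$.
\end{proof}

\section{From the limiting equation to exact solutions}\label{sec:exact}

We wish to apply Proposition \ref{prop:nm} at $(Z_0,y_0)$. It is not enough to invert the linearization at $\epsilon=0$, because the inverse loses derivatives. We need a formula which remains valid for nearby $\epsilon$ and nearby unknowns.

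\subsection{Admissible vector fields}

Fix a point of $M_0\times S^1$. Let $\OO$ be the ring of germs of smooth functions of $\epsilon$ and a finite jet of $(Z,y)$, taken at $\epsilon=0$ and the jet of $(Z_0,y_0)$ at this point. Jets include their base points, and $\OO$ is closed under total derivatives in $x$ and $\theta$. In this section all fields have coefficients in $\OO$. A normal field of $Z_0$ extends to a normal field of $\bY$ by projection.

Let $v(x,\theta)\in T_xM$ be arbitrary. We say that a linear differential expression in $v$ is $\equiv0$ if it equals $Q(D{\mathcal S}_\epsilon^*v)$ for a differential operator $Q$ with coefficients in $\OO$.

\begin{definition}{\bf (Admissible fields).}
A field $V$ with values in $TM$ is {\em admissible} if $\ip Vv\equiv0$.
\end{definition}

The admissible fields form an $\OO$-module. If their values at the chosen jet span $T_xM$, then $v=Q(D{\mathcal S}_\epsilon^*v)$ for some $Q$. In that case $Q^*$ is a local right inverse of $D{\mathcal S}_\epsilon$.

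For $\epsilon\ne0$ the graphs $\theta=\phi/\epsilon+\text{constant}$ foliate $M_0\times S^1$, and on each of them ${\mathcal S}_\epsilon$ is the drift of the frame $\bY$. So the formulae of Section \ref{sec:vary} apply to $\bY$ once we replace $\partial_u$ by
\[
\partial_u+\epsilon^{-1}\ed\phi(u)\,\partial_\theta .
\]
We now use $A_\nu$, $T$ and $\{\cdot,\cdot\}$ in this sense. Horizontal derivatives are unaffected by the replacement. By \eqref{lifted}, $S$ and $H$ are smooth at $\epsilon=0$.

\begin{lemma}\label{lem:rules}
Let $u,w$ be horizontal and let $\nu$ be normal.
\begin{enumerate}
\item The fields $A_\nu^*u$ and $\epsilon A_\nu^*\xi$ are admissible, and $T(u,w)v\equiv0$.
\item If $V$ and $V'$ are admissible, so is $\epsilon\{V,V'\}$. If they are also horizontal, then $\{V,V'\}$ is admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that a variation of $\bY$ satisfies $\delta\bY\xi=\epsilon f$, with $f$ smooth at $\epsilon=0$. Then it comes from a variation of $(Z,y)$ with coefficients in $\OO$. Indeed, take $\delta y=(\ed\exp_q)_{\epsilon y}^{-1}f$. What remains of $\delta\bY$ kills $\xi$ and determines $\delta Z$.

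This applies to $\nu\otimes u$, $\epsilon\,\nu\otimes\xi$, $\bY(u\wedge w)$ and $\epsilon\bY(\xi\wedge w)$. Lemma \ref{lem:adjoint} then gives item 1, together with $\epsilon T(\xi,w)v\equiv0$. These identities extend to $\epsilon=0$ by continuity. Since $T$ is bilinear and skew, $\epsilon T(V,V')v\equiv0$ for all $V,V'$. Item 2 follows from \eqref{cartan}, because differentiation along $\epsilon V$, or along a horizontal field, has coefficients in $\OO$.
\end{proof}

\begin{proposition}\label{prop:span}
At every point of $M_0\times S^1$ the admissible fields span $T_xM$.
\end{proposition}
\begin{proof}
Consider first an interior point. Since $Z_0$ is close to $Y$, \eqref{JN} gives $\Pi J\ne0$. As $\ip{A_\nu^*u}{\xi}=\ip{Ju}{\nu}$ at $\epsilon=0$, there is an admissible field $V$ with $\ed\phi(V)\ne0$.

Evaluating at $\epsilon=0$ and $(Z_0,y_0)$, we find
\begin{align*}
\epsilon A_\nu^*\xi&=-|\ed\phi|\,Z_0^*\partial_\theta\nu,\\
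\epsilon\{V,V'\}&=\ed\phi(V)\,Z_0^*\partial_\theta(Z_0V')-\ed\phi(V')\,Z_0^*\partial_\theta(Z_0V).
\end{align*}
Let ${\mathcal W}$ be the set of germs of $q^\perp$-valued functions $F(x,\theta)$ such that $Z_0^*F$ is the evaluation of an admissible field. It contains every normal field. Any $F\in{\mathcal W}$ has the form $Z_0V'+\nu$ with $\ed\phi(V')=0$, so the two formulae show that $\partial_\theta F\in{\mathcal W}$. Hence ${\mathcal W}$ contains all $\theta$-derivatives of normal fields. These span $q^\perp$ by Proposition \ref{prop:loop}. So the admissible fields span $\HH$, and together with $V$ they span $T_xM$.

Now consider a boundary point. The jet of $(Z_0,y_0)$ is that of $(Y,0)$, so (B) applies. The map $\pi A_{\nu_1}$ has coefficients in $\OO$ and is onto. We can therefore extend $v_0$ to a generator of its kernel over $\OO$, and this extends $\zeta$ too.

The fields $A_{\nu_1}^*u$ span $v_0^\perp$, so every field orthogonal to $v_0$ is admissible. Since $\ip{A_{\nu_2}^*u}{v_0}=\ip\zeta u$, it follows that $\ip\zeta uV'$ is admissible for every horizontal $u$ and every field $V'$. If $\zeta\ne0$ at the point we are done.

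Otherwise take $V'=\pi v_0$. As $n\ge3$, there is a non-zero horizontal field $V$ orthogonal to $v_0$. By (B) we can choose $u$ with $V\ip\zeta u\ne0$. The fields $V$ and $\ip\zeta uV'$ are horizontal and admissible, so their bracket is admissible. Its value at the point is $(V\ip\zeta u)\,\pi v_0$, which is not orthogonal to $v_0$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{th:approx} for $k\ge2$]
Write $X_0+\sum X_i^2=\Delta+b$, so that $X_1,\ldots,X_m$ define a frame. Approximate it by a prepared frame $Y$ as in Section \ref{sec:morse}, and take $(Z_0,y_0)$ from Proposition \ref{prop:loop}.

By Proposition \ref{prop:span} and compactness, finitely many local right inverses $Q_j^*$ cover $M_0\times S^1$. If $\chi_j$ is a subordinate partition of unity, then $f\mapsto\sum_jQ_j^*(\chi_jf)$ is a right inverse of $D{\mathcal S}_\epsilon$ for all small $\epsilon$ and all unknowns near $(Z_0,y_0)$.

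If $(Z,y)$ agrees with $(Y,0)$ to infinite order on the boundary, then ${\mathcal S}_\epsilon(Z,y)-b$ vanishes there to infinite order. So Proposition \ref{prop:nm} gives solutions of ${\mathcal S}_\epsilon(Z,y)=b$ with this boundary behaviour, which tend to $(Z_0,y_0)$ as $\epsilon\to0$.

For small $\epsilon>0$ take the frame $\bY(x,\phi(x)/\epsilon)$ on $M_0$, and $Y$ on the remaining balls. This frame is smooth and its drift is $b$. It is as close to $Y$ as we like in the uniform norm.
\end{proof}

\section{Conclusions and further work}

We have shown that in the range \eqref{range} the existence of a driftless SDE with $m$ noises for a given elliptic diffusion is a purely topological question. This gives the optimal universal bound in every dimension $n\ge4$.

We have not treated surfaces, the case $m=n$, or the case $m=n+1$ with $3\le n\le9$. Some restriction on the dimensions in Theorem \ref{th:approx} is necessary. When $m=n$, the equation $S(Y)=b$ reads $\dv X_i=-\ip b{X_i}$, which is preserved under uniform limits.

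The theorem also fails for $n=2$, $m=3$. Here \eqref{gauss} says that the unit normal has Jacobian $\frac12\mathrm{scal}-\dv S(Y)$. On the unit sphere, choose $b$ with $\dv b>1$ on a disc. The normal of any frame with drift $b$ reverses orientation on this disc. By degree theory it cannot be uniformly close to the identity, which is the normal of the standard frame. It would be interesting to know the first dimension in which Theorem \ref{th:approx} holds with $m=n+1$.

\section*{Appendices}
\appendix

\section{Solutions near a critical point}\label{app:local}

\begin{lemma}\label{lem:local}
Let $k\ge1$. Suppose that a $1$-jet of a frame at $x_0$ satisfies $S=b$, that the right hand side of \eqref{gauss} equals $2\dv b$, and that some $A_\nu$ is invertible. Then there are solutions of $S(Y)=b$ near $x_0$ whose $1$-jets are arbitrarily close to the given one.
\end{lemma}
\begin{proof}
Extend the jet to a frame $Y$, put $f=S(Y)-b$, and take normal coordinates $z$. Then $f(x_0)=0$, and the linear part of $f$ is divergence free by \eqref{gauss}. By the Poincar\'e lemma this linear part is the divergence of a quadratic skew field $\beta$. By \eqref{skew}, replacing $Y$ with $Y\exp\beta$ gives $f=O(|z|^2)$.

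Suppose that $f=O(|z|^j)$ with $j\ge2$, and exponentiate the variation $-\nu\otimes(A_\nu^*)^{-1}f$. By \eqref{normal} its first order effect cancels $f$. Since $S$ is bilinear in $Y$ and $\nabla Y$, the new error is $O(|z|^{2j-1})$, and $2j-1>j$. Iterating and applying Borel's lemma, we obtain a frame with the given $1$-jet for which $f$ vanishes to infinite order at $x_0$.

Let $\chi$ be a cut-off function equal to $1$ near $0$. Then $\chi(z/\delta)f\to0$ in $C^\infty$ as $\delta\to0$. On a small closed ball, \eqref{normal} provides the right inverse required by Proposition \ref{prop:nm}. So for small $\delta$ there is a nearby frame with drift $S(Y)-\chi(z/\delta)f$, and this equals $b$ near $x_0$.
\end{proof}

Given an orthonormal basis $\nu_j$ of $\NN$, define endomorphisms $\II_j$ by $\ip{\II_jv}{u}=\ip{\II(u,v)}{\nu_j}$. Then $A_j:=A_{\nu_j}=\II_j-(\tr\II_j)I$, and $A_j$ determines $\II_j$. The contribution of $\II$ to the right hand side of \eqref{gauss} is
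\begin{equation}\label{contribution}
\sum_j\big(\tr(\II_j^2)-(\tr\II_j)^2\big).
\end{equation}
We will use the matrices
\[
s_\mu=\mathrm{diag}\big(1,\ldots,1,\ \mu-\tfrac{n-2}2\big),\qquad|\mu|\le\tfrac14 .
\]
They are invertible, $s_\mu-(\tr s_\mu)I$ is negative definite, and
\[
\tr(s_\mu^2)-(\tr s_\mu)^2=-2(n-1)\mu .
\]

\begin{proof}[Proof of Lemma \ref{lem:model}]
Give $Y(x_0)$ the desired value and choose $K$ so that $S=b$ at $x_0$. Let $E_0$ be a skew endomorphism of $T_{x_0}M$ of maximal rank. When $n$ is odd, take its kernel to be spanned by an eigenvector $\xi_0$ of $\Hess\phi$, and choose the orthonormal basis so that $\xi_0$ is not an eigenvector of $s_\mu$. Put
\[
\II_1=\lambda s_\mu,\qquad A_2=\tau E_0A_1,\qquad \II_j=0\quad(j\ge3).
\]
Then \eqref{contribution} equals $\lambda^2(-2(n-1)\mu+O(\tau^2))$. If $\tau>0$ is small and $\lambda$ is large, the intermediate value theorem gives a $\mu$ for which Lemma \ref{lem:local} applies.

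Put $E=A_2A_1^{-1}$. Our $1$-jet has the following property. If $\xi$ is a real unit vector with $E\xi=t\xi$, then $\xi$ is not an eigenvector of $A_1$, and $\pi(E-t)\pi\Hess\phi$ is injective on $\xi^\perp$. Indeed there is no such $\xi$ when $n$ is even, and $\xi=\pm\xi_0$ when $n$ is odd. The property is open, by compactness of the sphere. So it holds, with uniform bounds, near $x_0$ for a solution given by Lemma \ref{lem:local}.

Let $x\ne x_0$ be close to $x_0$. If $J^\NN=0$, then $\xi$ is an eigenvector of both $A_1$ and $A_2$, and hence of $E$. This has been excluded.

To verify (B), take $v_0=A_1^{-1}\xi$, so that $\zeta=\pi E\xi$. If $\zeta=0$ then $E\xi=t\xi$. So $\xi$ is not an eigenvector of $A_1$, which means that $\pi v_0\ne0$. Moreover
\[
|\ed\phi|\,\nabla_u\zeta=\pi(E-t)\pi(\Hess\phi)u+|\ed\phi|\,\pi(\nabla_uE)\xi .
\]
For $x$ close enough to $x_0$, this is non-zero for every non-zero $u\in\HH$.
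\end{proof}

\section{The case of codimension one}\label{app:one}

In this appendix we prove Theorem \ref{th:approx} when $k=1$ and $n\ge10$. We used $k\ge2$ only in Lemma \ref{lem:model}, in \eqref{JN}, in \eqref{star} and in Proposition \ref{prop:span}. We will replace (B) and \eqref{JN} by two other conditions. Put $p=n-1$, and let $\nu$ be a local unit normal.

\subsection{Two conditions on the level sets}

We restrict all forms to the level sets of $\phi$, and regard $Y$ as an $\R^m$-valued $1$-form. Wedge products of $\R^m$-valued forms include the inner product. Our first condition is:
\begin{itemize}
\item[(C1)] The map $\omega\mapsto(\omega\wedge Y,\ \omega\wedge\ed Y)$ is injective on $\HH^*\otimes\R^m$.
\end{itemize}
When this holds, let $\Gamma v\in\HH^*\otimes\R^m$ be the image of $(0,-\ed b\wedge v)$ under the Moore--Penrose left inverse of this map. For horizontal fields $u,w$ put
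\[
\Lambda(u)=Y^*\partial_u\nu+\Gamma_u^*\nu,\qquad
\hat\nabla_wV=Y^*\partial_w(YV)+\Gamma_w^*YV .
\]
Our second condition is:
\begin{itemize}
\item[(C2)] The values of the fields $\Lambda(u)$ and $\hat\nabla_w\Lambda(u)$ span $T_xM$.
\end{itemize}
Both are open conditions on the $2$-jet of the frame.

Applying (C1) to forms $\omega$ with values in $\R q$ shows that $\ip q{\ed Y}=-\ed q\wedge Y$ is non-zero. Thus $\mathrm{skew}(Y'^*J)\ne0$. So $J^\top\ne0$, and $J^\top$ is not of the form $\nu\otimes w$. This gives \eqref{star}, and hence Proposition \ref{prop:loop}.

\begin{lemma}
If the prepared frame $Y$ satisfies (C1) and (C2) on $M_0$, then Proposition \ref{prop:span} holds.
\end{lemma}
\begin{proof}
Since $Z_0$ is close to $Y$ in $C^2$, each frame $Z_0(\cdot,\theta)$ satisfies (C1) and (C2). We work over $\OO$ with the frame $\bY$, and define $\Gamma$ using $S={\mathcal S}_\epsilon$ in place of $b$. The two definitions agree at $\epsilon=0$ and $(Z_0,y_0)$.

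Recall that $U=\bY v$ and $\omega=\ed U-S\,U$. Lemma \ref{lem:rules} says that $\omega\wedge\bY\equiv0$. Take the exterior derivative along the level sets. Since $\ed\omega=-\ed S\,U+S\wedge\omega$, we obtain
\[
\omega\wedge\ed\bY+\ed S\wedge v\equiv0 .
\]
Hence $\omega-\Gamma v\equiv0$ by (C1). Differentiating $\ip U\nu=0$ now shows that $\Lambda(u)$ is admissible. Differentiating $\ip{\bY V}{U}\equiv0$ shows that $\hat\nabla_wV$ is admissible whenever $V$ is. The result follows from (C2).
\end{proof}

It remains to find prepared frames satisfying (C1) and (C2).

\subsection{A dimension count}

Let $u_1,\ldots,u_p$ be an orthonormal basis of $\HH$. In the basis $Yu_1,\ldots,Yu_p,q,\nu$ of $\R^m$, the form $\ed Y|_\HH$ is a list $\Theta$ of $2$-forms $\Theta_j$ on $\R^p$.

\begin{lemma}\label{lem:codim}
The lists $\Theta$ for which (C1) fails form a semialgebraic set of codimension greater than $n$.
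\end{lemma}
\begin{proof}
Suppose that $\omega\ne0$ lies in the kernel, and that its components $\omega_j$ span a space $F$ of dimension $r$. The equation $\omega\wedge Y=0$ says that the first $p$ components form a symmetric tensor, which then lies in $\mathrm{Sym}^2F$. So, up to scale, such $\omega$ depend on at most
\[
r(p-r)+\tfrac12r(r+1)+2r-1
\]
parameters. For each of them, $\sum_j\omega_j\wedge\Theta_j=0$ imposes
\[
\dim\big(F\wedge\textstyle\bigwedge^2\R^p\big)=\binom p3-\binom{p-r}3
\]
linear conditions on $\Theta$. Subtracting, the codimension is at least the minimum over $1\le r\le p$ of
\[
1+\sum_{j=p-r}^{p-1}t_j,\qquad t_j=\binom j2-j-3 .
\]
The numbers $t_0,\ldots,t_7$ are $-3,-4,-4,-3,-1,2,6,11$, and all later ones are positive. As $p\ge9$, the terms with $j\le p-2$ have a non-negative sum. So the codimension is at least $1+t_{p-1}=\binom{p-1}2-p-1>p+1$.
\end{proof}

We will also need two simple facts. First, $K$ is determined by its antisymmetrization, and this can be arbitrary. So prescribing the full $2$-form $\ed Y$ at a point amounts to prescribing $K$ and the skew part $\II^-$ of $\II_1$. Second, \eqref{drift} can be written as
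\begin{equation}\label{torsion}
\ip Sw=\sum_a\ip{\ed Y(e_a,w)}{Ye_a}.
\end{equation}
So $\ip S\xi$ depends only on $\ed Y(\xi,\cdot)$, and for any given $\ed Y|_\HH$ we can give $S$ any value by choosing $\ed Y(\xi,\cdot)$.

\subsection{The critical points}

We now replace Lemma \ref{lem:model}. At a critical point $x_0$, the hyperplanes form a family of dimension $n-1$. By Lemma \ref{lem:codim} and \eqref{torsion}, we can choose $\ed Y$ at $x_0$ so that $S=b$ and (C1) holds for every hyperplane. Put $\II_1=\lambda s_\mu+\II^-$. Then $A_1$ is invertible, because its symmetric part is definite. For all large $\lambda$ there is a $\mu$ for which Lemma \ref{lem:local} applies.

Regard the unit vector $\xi\in T_{x_0}M$ as a variable. For fixed $u$, the vector $\Lambda(\pi u)$ is a smooth function of $\xi$. Since $\Gamma$ does not depend on $\lambda$ or $\mu$,
\[
\Lambda(\pi u)=-\lambda s_\mu\pi u+O(1)
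\]
as $\lambda\to\infty$, in $C^1$ with respect to $\xi$. For $u,w\perp\xi$, the derivative of this function in the direction $\pi(\Hess\phi)w$ is therefore
\[
\lambda\,\Hess\phi(u,w)\,s_\mu\xi+O(1).
\]
A non-degenerate Hessian does not vanish on any hyperplane when $n\ge3$, and $s_\mu$ is uniformly invertible. So for large $\lambda$ and every $\xi$, these derivatives and the vectors $\Lambda(\pi u)$ span $T_{x_0}M$. This is an open condition on the $1$-jet, and so it holds for a solution given by Lemma \ref{lem:local}.

At nearby points $|\ed\phi|\nabla_w\xi=\pi(\Hess\phi)w$. Hence, for a field $u$ which is smooth at $x_0$, the vector $|\ed\phi|\hat\nabla_w\Lambda(\pi u)$ differs from the above derivative by a term which tends to zero as $x\to x_0$. So our solution satisfies (C1) and (C2) on a punctured neighbourhood of $x_0$. In particular $J^\top\ne0$ there, and Lemma \ref{lem:prepare} applies unchanged.

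\subsection{The rest of the manifold}

Finally we use Lemma \ref{lem:generic} twice, leaving the frame unchanged near the critical points.

By \eqref{torsion}, a variation which vanishes at $x$ and does not change $\ed Y(\xi,\cdot)$ there is a test variation of order one. Such variations change $\Theta$ arbitrarily. So we can find a family $Y_s$ for which $\partial_s\Theta$ is onto outside small balls about the critical points. By Lemma \ref{lem:codim}, (C1) holds on $M^\circ$ for almost every small $s$.

Now let $\chi=O(|z|^3)$ at $x$. By \eqref{normal}, $\delta Y=\nu\otimes\nabla\chi$ is a test variation of order two. It changes $\ed Y$ by $\ed\nu\wedge\ed\chi=O(|z|^2)$, so it does not change the $1$-jet of $\Gamma$ at $x$. Since $\delta\nu=-Y\nabla\chi$, we find that at $x$
\[
\delta\ip{\hat\nabla_w\Lambda(u)}{v}=-\nabla^3\chi(w,u,v).
\]
Let $u$ and $w$ run over a finite spanning family of horizontal fields. Let $\Phi$ be the list of numbers $\ip{\hat\nabla_w\Lambda(u)}{v}$, regarded as a function on the unit tangent bundle. The sign of $\nu$ is immaterial here.

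Contraction with $v\ne0$ maps cubic forms onto quadratic forms. So the test variations change $\Phi$ in at least $n(n-1)/2>2n-1$ independent directions. After a further small perturbation $\Phi$ has no zeros outside small balls about the critical points, and so (C2) holds on $M^\circ$.

The proof at the end of Section \ref{sec:exact} now applies word for word. This completes the proof of Theorem \ref{th:approx}. \qed

\end{document}
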